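\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Mean pressure at one point]{Regularity of Solutions to the Navier--Stokes Equations with a Lower Bound on the Mean Pressure at One Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a suitable weak solution to the three dimensional Navier--Stokes equations is regular at a point if the means of the pressure at scale $r$ around this one point stay above $-\varepsilon r^{-2}$, where $\varepsilon$ is an absolute constant. It is enough that this holds on average in time and on average over the scales. The resulting test is necessary and sufficient, and no scale-invariant bound on the velocity is assumed. We also estimate the scaled energy quantities of the velocity through the negative part of the mean pressure.
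\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to show that one can decide whether a point is singular by measuring only how low the mean pressure falls around it. We first fix the setting. For $z_0=(x_0,t_0)$, let $B(x_0,r)\subset\mathbb R^3$ be the ball of radius $r$ with centre $x_0$, and let $Q(z_0,r)=B(x_0,r)\times]t_0-r^2,t_0[$. The mean of $f$ over a ball $B$ is denoted by $[f]_B$, and $f_-=\max\{-f,0\}$.

\begin{definition}\label{sws}
A pair $v$, $q$ is a suitable weak solution in $Q(z_0,R)$ if it has the following three properties.

(i) $v\in L_\infty(t_0-R^2,t_0;L_2(B(x_0,R)))$, $\nabla v\in L_2(Q(z_0,R))$, and $q\in L_{3/2}(Q(z_0,R))$.

(ii) In the sense of distributions,
$$\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad \dv v=0.$$

(iii) For every non-negative $\varphi\in C_0^\infty(Q(z_0,R))$,
$$2\int\varphi|\nabla v|^2dxdt\le\int\Big(|v|^2(\partial_t\varphi+\Delta\varphi)+(|v|^2+2q)\,v\cdot\nabla\varphi\Big)dxdt.$$

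The point $z_0$ is regular if $v$ is essentially bounded in some $Q(z_0,r)$, and singular otherwise.
\end{definition}

We use the standard scaled energy quantities
$$A(z_0,r):=\esssup_{t_0-r^2<t<t_0}\frac1r\int\limits_{B(x_0,r)}|v|^2dx,\qquad E(z_0,r):=\frac1r\int\limits_{Q(z_0,r)}|\nabla v|^2dxdt,$$
$$C(z_0,r):=\frac1{r^2}\int\limits_{Q(z_0,r)}|v|^3dxdt,\qquad D(z_0,r):=\frac1{r^2}\int\limits_{Q(z_0,r)}|q-[q]_{B(x_0,r)}|^{\frac32}dxdt,$$
and put $G:=\max\{A,E,C\}$ and $\mathcal E:=(A+E+C+D)(z_0,R)$. The scaled mean pressure at $x_0$ is
$$\Pi(s,t):=\frac1s\int\limits_{B(x_0,R)}\big(q(x,t)-[q(\cdot,t)]_{B(x_0,R)}\big)\exp\Big\{-\frac{|x-x_0|^2}{4s^2}\Big\}dx .$$
We keep only its negative part, average it in time, and sum over the scales:
$$P(z_0,s):=\sup_{0<\tau\le s^2}\frac1\tau\int\limits_{t_0-\tau}^{t_0}\Pi_-(s,t)\,dt,\qquad I(r):=\int\limits_r^RP(z_0,s)\frac{ds}s .$$
All these quantities are invariant under the Navier--Stokes scaling. Our main results are the following two theorems.

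\begin{theorem}\label{main}
There are absolute positive constants $\varepsilon$ and $c_0$ with the following property. Let $v$, $q$ be a suitable weak solution in $Q(z_0,R)$. If, for some $0<r<R$,
\begin{equation}\label{assumption}
I(r)\le\varepsilon\ln\frac Rr-c_0(1+\mathcal E),
\end{equation}
then $|v|\le c_0/r$ a.e.\ in $Q(z_0,r/2)$. In particular, if $z_0$ is singular, then
\begin{equation}\label{test}
\liminf_{r\to0}\frac1{\ln(R/r)}\int\limits_r^RP(z_0,s)\frac{ds}s\ge\varepsilon .
\end{equation}
\end{theorem}

\begin{theorem}\label{second}
For any suitable weak solution in $Q(z_0,R)$ and any $0<r\le R$,
$$G(z_0,r)\le c\,\big(1+\mathcal E+I(r)\big)^3,$$
where $c$ is an absolute constant.
\end{theorem}

At a regular point, $P(z_0,s)\to0$ as $s\to0$, see \eqref{Pibound} below. So the left hand side of \eqref{test} is zero at regular points and at least $\varepsilon$ at singular ones.

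Let $S(t)$ be the heat semigroup, so that $\|f\|_{\dot B^{-\alpha}_{\infty,\infty}}=\sup_{s>0}s^{\alpha}\|S(s^2)f\|_{L_\infty}$ for $\alpha>0$. Let $R_i$ be the Riesz transforms. For the Cauchy problem, Theorem \ref{main} gives the following.

\begin{corollary}\label{cor}
There is an absolute constant $\varepsilon_1>0$ with the following property. Let $v\in L_\infty(0,T;L_2(\mathbb R^3))\cap L_2(0,T;W^1_2(\mathbb R^3))$ and $q=R_iR_j(v_iv_j)$ be a suitable weak solution, and let $z_0\in\mathbb R^3\times]0,T]$. Then $z_0$ is regular if, for some $\delta>0$, all $0<s\le\delta$, and a.a.\ $t\in]t_0-\delta^2,t_0[$, one of the following holds (the same one for all $s$ and $t$):
$$\text{\rm(a)}\quad \big(S(s^2)q(\cdot,t)\big)(x_0)\ge-\frac{\varepsilon_1}{s^2};\qquad\qquad\text{\rm(b)}\quad[q(\cdot,t)]_{B(x_0,s)}\ge-\frac{\varepsilon_1}{s^2}.$$
\end{corollary}

Condition (a) is a one-sided and one-point form of smallness of $q$ in $L_\infty(0,T;\dot B^{-2}_{\infty,\infty})$. Condition (b) holds, for instance, if $q\ge-\frac{\varepsilon_1}3|x-x_0|^{-2}$ near $z_0$.

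The closest earlier result is the theorem of Seregin and \v Sver\'ak \cite{SS2002}. They prove regularity if $q\ge-g$, where $g\ge0$ and the potentials $\int_{B(x_0,r)}g(x,t)|x-x_0|^{-1}dx$ are bounded uniformly in $x_0$ and $t$ and are continuous from the left in $t$. This requires the pressure deficits to be \emph{summable} over the dyadic scales, and it implies (b) with an arbitrarily small constant. Theorem \ref{main} allows the sum to grow linearly in the number of scales, and it asks nothing at other points. The criteria of \cite{BG2002,PY2019} use norms of the pressure over the whole space. The local criterion of \cite{Seregin2006} uses smallness of the scaled pressure together with boundedness of $E(z_0,r)$. Estimates of all scaled quantities through $A$, $C$, or $E$ are given in \cite{Seregin2006b}; Theorem \ref{second} is a one-sided counterpart of them for the pressure.

We say that $z_0$ is at most of Type I if $\sup_rG(z_0,r)<\infty$. Seregin and Zhou \cite{SZ2018} proved that this is so if $v\in L_\infty(0,T;\dot B^{-1}_{\infty,\infty})$, with a bound on $\limsup_{r\to0}G(z_0,r)$ that tends to zero with the norm. By \eqref{Pibound},
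$$\limsup_{s\to0}P(z_0,s)\le c\limsup_{r\to0}A(z_0,r).$$
Hence Theorem \ref{main} contains the fact that smallness in $L_\infty(0,T;\dot B^{-1}_{\infty,\infty})$ implies regularity, for which see \cite{CS2010,SZ2018}. The same inequality shows that $P$ is bounded at a Type I singularity. Such a singularity has been announced by Alp\"oge and Buckmaster, see the account in \cite{LR2026}. If it exists, then $\varepsilon$ in Theorem \ref{main} cannot be replaced by an arbitrary constant. We do not use this announcement.

We have not obtained a full analogue of \cite{SZ2018} for large constants. If $P(z_0,\cdot)$ is merely bounded, Theorem \ref{second} gives $G(z_0,r)=O(\ln^3(R/r))$, and we do not know whether the logarithm can be removed. In particular, our results do not settle the regularity problem for axially symmetric solutions; for its present state, see \cite{LLZ2026}.

We take from \cite{SS2002} the idea of testing the pressure equation with radial fields; see also \cite{FR1994,Constantin2013}. It shows that a weighted scaled energy $a$ is almost monotone in the scale $\rho$. The new step is to use the non-negative term of this formula, which contains only the tangential part $x\times v$ of the velocity. For a solenoidal field, this term and the viscous dissipation together control both the energy and its flux. We let $\rho^2$ decrease in time at a speed proportional to $(1+a)^2$. The flux is then absorbed, and each dyadic scale removes a fixed amount of scaled energy, however large $a$ is. Shrinking weights have been used before to absorb transport terms, for example in \cite{Tao2013}.

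\section{Proof of the Main Results}

By translation and scaling, we may assume that $z_0=0$ and $R=1$. We write $B(r)=B(0,r)$, $B=B(1)$, $Q(r)=Q(0,r)$, and $P(s)=P(0,s)$. Subtracting a function of time from $q$, we assume that $[q]_B=0$. We also assume that $\mathcal E>0$. The letter $c$ stands for absolute constants.

The first lemma is the classical criterion of Caffarelli, Kohn, and Nirenberg \cite{CKN1982}, in the form given in \cite{Lin1998} and \cite[Lemma 2.2]{ESS2003}.

\begin{lemma}\label{ckn}
There are absolute constants $\varepsilon_*$ and $c_*$ such that a suitable weak solution in $Q(r)$ with $r^{-2}\int_{Q(r)}(|v|^3+|q|^{3/2})dxdt\le\varepsilon_*$ satisfies $|v|\le c_*/r$ a.e.\ in $Q(r/2)$.
\end{lemma}

The second lemma is the place where incompressibility is used in an essential way. It is proved in the Appendix.

\begin{lemma}\label{solenoidal}
Let $u\in W^1_2(B(r))$ and $\dv u=0$. With all norms taken in $L_2(B(r))$, put $m=\|x\times u\|$ and $n=\|\nabla u\|+r^{-1}\|u\|$. Then
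\begin{equation}\label{sol}
\|u\|^2\le c\,mn,\qquad\int\limits_{B(r)}|x||u|^3dx\le c\,r^{\frac12}m^{\frac12}\|u\|\,n^{\frac32}.
\end{equation}
\end{lemma}

We need a weighted version of it. For $0<\rho\le1$, let
$$\sigma=(\rho^2+|x|^2)^{\frac12},\qquad\Phi=\frac1\rho\Big(\frac\rho\sigma\Big)^{\frac32}.$$
Direct calculation gives
\begin{equation}\label{Phi}
\nabla\Phi=-\frac{3x}{2\sigma^2}\Phi,\qquad\Delta\Phi\le\frac\Phi{\rho^2},\qquad\rho\,\partial_\rho\Phi=\Big(\frac12-\frac{3\rho^2}{2\sigma^2}\Big)\Phi .
\end{equation}
Define the following functions of $\rho$ and $t$:
$$a=\int\limits_B\Phi|v|^2dx,\qquad a_0=\int\limits_B\Phi\frac{\rho^2}{\sigma^2}|v|^2dx,$$
$$\ell=\int\limits_B\Phi\frac{|x\times v|^2}{\sigma^2}dx,\qquad d=\rho^2\int\limits_B\Phi|\nabla v|^2dx .$$
Note that $\ell\le a$.

\begin{lemma}\label{weighted}
For a.a.\ $t$ and all $0<\rho\le1$,
\begin{gather}
a_0\le c\,(\sqrt{\ell d}+\ell),\label{w1}\\
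\rho^2\int\limits_B|\nabla\Phi||v|^3dx\le c\,\ell^{\frac14}a^{\frac12}(a+d)^{\frac34},\label{w2}\\
\int\limits_B\Big(\frac\rho\sigma\Big)^{\frac52}|v|^3dx\le c\,a^{\frac34}(a+d)^{\frac34}.\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
Let $r$ run over the numbers $2^{-i}\in[\rho,1]$, and let $\lambda=r/\rho$. For each fixed $\alpha>0$, we have $(\rho/\sigma)^\alpha\le c\sum_r\lambda^{-\alpha}1_{B(r)}$ on $B$, and $\lambda^{-\alpha}\le c(\rho/\sigma)^\alpha$ on $B(r)$. In the notation of Lemma \ref{solenoidal} for the ball $B(r)$, the second inequality gives
$$\|v\|^2\le c\rho\lambda^{\frac32}a,\qquad m^2\le c\rho^3\lambda^{\frac72}\ell,\qquad\|\nabla v\|^2\le\frac c\rho\lambda^{\frac32}d,\qquad n^2\le\frac c\rho\lambda^{\frac32}(a+d).$$
By \eqref{sol}, Young's inequality, and the usual multiplicative inequality for the $L_3$-norm,
$$\|v\|^2\le c\big(m\|\nabla v\|+r^{-2}m^2\big)\le c\rho\lambda^{\frac52}(\sqrt{\ell d}+\ell),$$
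$$\int\limits_{B(r)}|x||v|^3dx\le c\rho\lambda^{\frac{13}4}\ell^{\frac14}a^{\frac12}(a+d)^{\frac34},$$
$$\int\limits_{B(r)}|v|^3dx\le c\|v\|^{\frac32}n^{\frac32}\le c\lambda^{\frac94}a^{\frac34}(a+d)^{\frac34}.$$
The weights in \eqref{w1}, \eqref{w2}, and \eqref{w3} are $\rho^{-1}(\rho/\sigma)^{7/2}$, $\frac32\rho^{-1}|x|(\rho/\sigma)^{7/2}$, and $(\rho/\sigma)^{5/2}$. So we multiply the three estimates by $\rho^{-1}\lambda^{-7/2}$, $\rho^{-1}\lambda^{-7/2}$, and $\lambda^{-5/2}$, respectively, and sum over $r$. The series $\sum\lambda^{-1}$ and $\sum\lambda^{-1/4}$ are bounded by absolute constants.
\end{proof}

Next, we compare different scales at a fixed time. Let $k(\xi)=\min\{\xi^3,\xi^{-1/2}\}$.

\begin{lemma}\label{monotone}
For a.a.\ $t$ and all $s>0$,
\begin{equation}\label{Pibound}
|\Pi(s,t)|\le\frac cs\int\limits_B|v|^2\min\Big\{1,\frac{s^3}{|x|^3}\Big\}dx .
\end{equation}
For a.a.\ $t$ and all $0<s_*\le\rho\le1$,
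\begin{gather}
\rho\,\partial_\rho a\ge\frac32\ell-c\int\limits_{s_*}^1k\Big(\frac s\rho\Big)\Pi_-(s,t)\frac{ds}s-c\Big(\frac{s_*}\rho\Big)^2a-c\rho^{\frac12}\mathcal E,\label{m1}\\
\rho\,\partial_\rho a\ge\frac12a-c_1(\sqrt{\ell d}+\ell),\label{m2}
\end{gather}
where $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
For a.a.\ $t$, we have $\Delta q=-\partial_i\partial_j(v_iv_j)$ in $B$. Let $V=xf(|x|)$ be a Lipschitz field on $\overline B$ with $f(1)=0$. Extended by zero, it is the gradient of a function from $W^2_\infty(\mathbb R^3)$ supported in $\overline B$. Dilating and mollifying this function, we obtain
\begin{equation}\label{radial}
\int\limits_B\big(v\otimes v:\nabla V+q\dv V\big)dx=0 .
\end{equation}

First, let $g(\xi)=\exp\{-\xi^2/4s^2\}$ and
$$V=\frac x{|x|^3}\int\limits_0^{|x|}\big(g(\xi)-[g]_B\big)\xi^2d\xi .$$
Then $\dv V=g-[g]_B$ and $|\nabla V|\le c\min\{1,s^3|x|^{-3}\}$. Since $[q]_B=0$, identity \eqref{radial} gives \eqref{Pibound}.

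Now let $V=x(\Phi-\Phi_1)$, where $\Phi_1\le\rho^{1/2}$ is the value of $\Phi$ on $\partial B$. By \eqref{Phi} and the equality $(x\cdot v)^2=|x|^2|v|^2-|x\times v|^2$,
$$v\otimes v:\nabla(x\Phi)=-|v|^2\rho\,\partial_\rho\Phi+\frac32\Phi\frac{|x\times v|^2}{\sigma^2}.$$
Therefore \eqref{radial} takes the form
\begin{equation}\label{identity}
\rho\,\partial_\rho a=\frac32\ell+\int\limits_Bq\dv(x\Phi)\,dx-\Phi_1\int\limits_B|v|^2dx .
\end{equation}
Here
$$\dv(x\Phi)=\frac3{2\rho}\Big[\Big(1+\frac{|x|^2}{\rho^2}\Big)^{-\frac34}+\Big(1+\frac{|x|^2}{\rho^2}\Big)^{-\frac74}\Big].$$
We use the formula $y^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty\lambda^{\alpha-1}e^{-\lambda y}d\lambda$ and substitute $\lambda=\rho^2/4s^2$. This gives
$$\int\limits_Bq\dv(x\Phi)\,dx=\int\limits_0^\infty K\Big(\frac s\rho\Big)\Pi(s,t)\frac{ds}s,$$
where
$$K(\xi)=3\xi e^{-\lambda}\Big(\frac{\lambda^{3/4}}{\Gamma(3/4)}+\frac{\lambda^{7/4}}{\Gamma(7/4)}\Big),\qquad\lambda=\frac1{4\xi^2}.$$
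Clearly, $0\le K\le ck$. By \eqref{Pibound}, we have $|\Pi|\le c\rho a/s$ for $s\le\rho$, and $|\Pi|\le c\mathcal E/s$ for $s\ge1$. Hence the range $s<s_*$ contributes at most $c(s_*/\rho)^2a$ in absolute value, and the range $s>1$ at most $c\rho^{1/2}\mathcal E$. This proves \eqref{m1}.

Finally, \eqref{Phi} gives $\rho\,\partial_\rho a=\frac12a-\frac32a_0$, and \eqref{m2} follows from \eqref{w1}.
\end{proof}

We turn to the evolution in time. Split the pressure as
$$q=q_1+q_2,\qquad q_1=R_iR_j(1_Bv_iv_j).$$
The function $q_2$ is harmonic in $B$, so that
\begin{equation}\label{harmonic}
\sup_{B(3/4)}\big(|q_2|+|\nabla q_2|\big)\le c\|q_2\|_{L_{3/2}(B)}\le c\big(\|q\|_{L_{3/2}(B)}+\|v\|^2_{L_3(B)}\big).
\end{equation}
Recall that $|y|^\alpha$ is a Muckenhoupt $A_{3/2}$ weight in $\mathbb R^3$ for $-3<\alpha<3/2$, and that the minimum of two such weights is again one. With $y=x/\rho$, the weights $|\nabla\Phi|$ and $(\rho/\sigma)^{5/2}$ are comparable to constant multiples of $\min\{|y|,|y|^{-5/2}\}$ and $\min\{1,|y|^{-5/2}\}$. Thus they belong to $A_{3/2}$ uniformly in $\rho$. By the weighted Calder\'on--Zygmund inequality \cite[Chapter V]{Stein1993}, for each of these two weights $w$,
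\begin{equation}\label{CZ}
\int\limits_B|q_1|^{\frac32}w\,dx\le c\int\limits_B|v|^3w\,dx .
\end{equation}

Fix a cut-off function $\chi\in C_0^\infty(B(3/4))$ with $0\le\chi\le1$ and $\chi=1$ on $B(1/2)$. Put
$$h(t)=\int\limits_B\big(|v|^2+|\nabla v|^2+|v|^3+|q|^{\frac32}\big)dx,\qquad\text{so that}\quad\int\limits_{-1}^0h\,dt\le2\mathcal E .$$

\begin{lemma}\label{energy}
Let $\rho(t)$ be a Lipschitz function on an interval $[T_0,0]\subset\,]-1,0]$ with values in $]0,1]$. Evaluate $\Phi$, $a$, $\ell$, $d$, and $\rho\,\partial_\rho a$ at $\rho=\rho(t)$, and let $e(t)=\int_B\chi\Phi|v|^2dx$. Then
\begin{equation}\label{ea}
e\le a\le e+c\rho^{\frac12}\mathcal E
\end{equation}
and, in the sense of distributions,
\begin{equation}\label{lei}
e'+\frac d{\rho^2}\le\frac{2a+c_2a^2\ell}{\rho^2}+\frac{\rho'}\rho\,\rho\,\partial_\rho a+c\rho^{\frac12}\Big(h+\frac{|\rho'|}\rho\mathcal E\Big),
\end{equation}
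where $c_2$ is an absolute constant.
\end{lemma}

\begin{proof}
On $B\setminus B(1/2)$, the functions $\Phi$, $\nabla\Phi$, $\Delta\Phi$, and $\rho\,\partial_\rho\Phi$ are bounded by $c\rho^{1/2}$. This gives \eqref{ea}. By approximation, we may take $\varphi=\zeta(t)\chi\Phi$ with $0\le\zeta\in C_0^\infty(T_0,0)$ in the local energy inequality. The term with $q_2$ is
$$2\int\limits_Bq_2\,v\cdot\nabla(\chi\Phi)\,dx=-2\int\limits_B\chi\Phi\,v\cdot\nabla q_2\,dx .$$
It is at most $c\rho^{1/2}h$, by \eqref{harmonic} and because $\Phi\le\rho^{1/2}|x|^{-3/2}$ with $|x|^{-3/2}\in L_{3/2}(B)$. In all the other terms on the right hand side, and in the dissipation, we replace $\chi$ by $1$. The error is bounded by the last term of \eqref{lei}. Using \eqref{Phi}, we arrive at
\begin{multline*}
e'+\frac{2d}{\rho^2}\le\frac a{\rho^2}+\frac{\rho'}\rho\,\rho\,\partial_\rho a+\int\limits_B\big(|v|^3+2|q_1||v|\big)|\nabla\Phi|\,dx\\+c\rho^{\frac12}\Big(h+\frac{|\rho'|}\rho\mathcal E\Big).
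\end{multline*}
By H\"older's inequality, \eqref{CZ}, \eqref{w2}, and Young's inequality, the integral is at most
$$c\rho^{-2}\ell^{\frac14}a^{\frac12}(a+d)^{\frac34}\le\rho^{-2}\big(a+d+c_2a^2\ell\big).$$
This proves \eqref{lei}.
\end{proof}

The right hand side of \eqref{lei} is integrable in time. So $e$ has a right-continuous representative of bounded variation without upward jumps, and we always use this representative.

We can now carry out the iteration. For a given $0<r\le1$, put $\rho_j=2^{-j}$ and
\begin{equation}\label{mu}
\mu_j=c_3\bigg(\int\limits_r^1k\Big(\frac s{\rho_j}\Big)P(s)\frac{ds}s+\rho_j^{\frac12}\mathcal E\bigg),\qquad j=0,1,\dots,
\end{equation}
where $c_3\ge1$ is an absolute constant to be chosen below. The numbers $\mu_j$ are finite by \eqref{Pibound}. Since $\sum_jk(2^js)\le c$ for all $s>0$,
\begin{equation}\label{summu}
\sum_{j\ge0}\mu_j\le c\,\big(I(r)+\mathcal E\big).
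\end{equation}

\begin{proposition}\label{iteration}
There are absolute constants $c_3\ge1$, $N\ge4$, and $0<\kappa\le1$ with the following property. Suppose that non-negative numbers $M_0,\dots,M_J$ satisfy
\begin{gather}
M_0\ge2\mu_0,\qquad M_{j+1}\ge M_j+\mu_j+\mu_{j+1}-\frac{\kappa M_j}{1+M_j}\quad(0\le j<J),\label{recursion}\\
r_*:=\frac{\rho_J}{N(1+M_J)}\ge r .\label{rstar}
\end{gather}
Then
\begin{equation}\label{conclusion}
G(0,r_*)+\frac1{r_*^2}\int\limits_{Q(r_*)}\big(|v|^3+|q|^{\frac32}\big)dxdt\le c\,M_J(1+M_J)^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $\rho(t)$.} Let $\Lambda_j=N^2(1+M_j)^2$. Define times $T_0<\dots<T_J<0$ by
$$T_J=-r_*^2=-\frac{\rho_J^2}{\Lambda_J},\qquad T_{j+1}-T_j=\frac{3\rho_j^2}{8\Lambda_j}.$$
Put $\rho(t)^2=\rho_j^2-2\Lambda_j(t-T_j)$ on $[T_j,T_{j+1}]$ and $\rho(t)=\rho_J$ on $[T_J,0]$. Then $\rho$ is Lipschitz, $\rho(T_j)=\rho_j$, and $\rho'/\rho=-\Lambda_j/\rho^2$ on $]T_j,T_{j+1}[$.

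By \eqref{recursion}, $M_j\le M_{j+1}+1$. Hence $1+M_j\le(1+n)(1+M_{j+n})$, and
$$\frac{\rho_{j+n}^2}{\Lambda_{j+n}}\le\frac{(1+n)^2}{4^n}\,\frac{\rho_j^2}{\Lambda_j}.$$
Here $(1+n)^24^{-n}\le1$ and $\sum_{n\ge0}(1+n)^24^{-n}<3$. Therefore the numbers $s_j:=2\rho_j/\sqrt{\Lambda_j}$ satisfy
\begin{equation}\label{sj}
|T_j|\le s_j^2,\qquad r\le r_*\le s_j\le\rho_{j+1}.
\end{equation}
In particular, $T_0>-1$, and Lemma \ref{energy} applies.

\emph{Step 2: a differential inequality.} Let $j<J$ and $T_j<t<T_{j+1}$, so that $\rho_j/2\le\rho\le\rho_j$. We use \eqref{m1} with $s_*=s_j$, noting that $(s_j/\rho)^2\le16/\Lambda_j$ and $k(s/\rho)\le8k(s/\rho_j)$. Let
$$p(t)=\int\limits_{s_j}^1k\Big(\frac s{\rho_j}\Big)\Pi_-(s,t)\frac{ds}s .$$
Fix $\gamma=(3+3c_1)^{-1}$ and put $\theta=\gamma/\sqrt{\Lambda_j}$. Multiply \eqref{m1} by $1-\theta$ and \eqref{m2} by $\theta$, and add. Since
$$c_1\theta\sqrt{\ell d}\le\frac{c_1\gamma}2\Big(\ell+\frac d{\Lambda_j}\Big),$$
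the result is
$$\rho\,\partial_\rho a\ge\ell-\frac d{\Lambda_j}+\frac{\gamma a}{2\sqrt{\Lambda_j}}-\frac{ca}{\Lambda_j}-cp-c\rho_j^{\frac12}\mathcal E .$$
We substitute this into \eqref{lei}. The terms with $d$ cancel, and we find
$$e'\le\frac1{\rho^2}\Big[(c_2a^2-\Lambda_j)\ell-\Big(\frac\gamma2\sqrt{\Lambda_j}-c\Big)a\Big]+f,$$
$$f=c\frac{\Lambda_j}{\rho_j^2}\big(p+\rho_j^{\frac12}\mathcal E\big)+c\rho_j^{\frac12}h .$$
Choose $N\ge4$ so large that $\gamma N\ge4c$ for the constant $c$ in the square brackets, and $N^2\ge12+54c_2$. Then, at those times at which $a\le3(1+M_j)$, the right hand side is at most
\begin{equation}\label{rhs}
-\frac{\gamma\sqrt{\Lambda_j}}{4\rho^2}\,e+f .
\end{equation}

For $s\ge s_j$, the value $\tau=s_j^2$ is admissible in the definition of $P(s)$. So, by \eqref{sj},
$$\frac{\Lambda_j}{\rho_j^2}\int\limits_{T_j}^{T_{j+1}}p\,dt\le\frac4{s_j^2}\int\limits_{-s_j^2}^0p\,dt\le4\int\limits_r^1k\Big(\frac s{\rho_j}\Big)P(s)\frac{ds}s .$$
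We now fix $c_3$ in \eqref{mu} so large that
\begin{equation}\label{errors}
\int\limits_{T_j}^{T_{j+1}}f\,dt\le\mu_j,\qquad a\le e+\mu_j\quad\text{for }t\ge T_j,
\end{equation}
and that the integral of the last term of \eqref{lei} over $]T_J,0[$ is at most $\mu_J$.

\emph{Step 3: induction.} Put $\kappa=\gamma\ln2/(8N)$. We claim that
\begin{equation}\label{invariant}
e(T_j)+\mu_j\le M_j,\qquad0\le j\le J .
\end{equation}
For $j=0$, this holds because $e(T_0)\le\mathcal E\le\mu_0$. Suppose that it holds for some $j<J$. As long as $e\le M_j+1$ on $[T_j,T_{j+1}]$, we have $a\le2M_j+1$ by \eqref{errors}. Then \eqref{rhs} applies and gives $e\le e(T_j)+\mu_j\le M_j$. Since $e$ has no upward jumps, this remains true on the whole interval.

The integral of $\Lambda_j\rho^{-2}$ over $]T_j,T_{j+1}[$ equals $\ln2$. So \eqref{rhs} and Gronwall's inequality give
\begin{align*}
e(T_{j+1})&\le e(T_j)\exp\Big\{-\frac{2\kappa}{1+M_j}\Big\}+\mu_j\\
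&\le(M_j-\mu_j)\Big(1-\frac\kappa{1+M_j}\Big)+\mu_j\le M_j+\mu_j-\frac{\kappa M_j}{1+M_j}.
\end{align*}
By \eqref{recursion}, this is \eqref{invariant} for $j+1$.

\emph{Step 4: the last interval.} On $[T_J,0[$, we have $\rho=\rho_J$, and $\ell\le a$ turns \eqref{lei} into
$$e'+\frac d{\rho_J^2}\le\frac{(2+c_2a^2)a}{\rho_J^2}+c\rho_J^{\frac12}h .$$
Note that $M_J\ge\mu_J>0$. As long as $e\le2M_J$, we have $a\le3M_J$, and the time integral of the right hand side is at most
$$\frac{(2+9c_2M_J^2)\,3M_J}{N^2(1+M_J)^2}+\mu_J\le\frac{M_J}2+\mu_J .$$
By \eqref{invariant}, $e\le\frac32M_J$ up to that time, and hence on the whole interval. Consequently,
$$a\le3M_J\quad\text{a.e.\ on }]-r_*^2,0[,\qquad\frac1{r_*^2}\int\limits_{-r_*^2}^0d\,dt\le2\Lambda_JM_J .$$

On $B(r_*)\subset B(\rho_J)$, the functions $\rho_J\Phi$ and $\rho_J/\sigma$ are bounded from below by an absolute positive constant. Therefore
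$$A(0,r_*)+E(0,r_*)\le c\,M_J(1+M_J).$$
By \eqref{w3}, \eqref{CZ}, and H\"older's inequality in time,
$$\frac1{r_*^2}\int\limits_{Q(r_*)}\big(|v|^3+|q_1|^{\frac32}\big)dxdt\le c\,M_J^{\frac34}(\Lambda_JM_J)^{\frac34}\le c\,M_J(1+M_J)^2 .$$
Finally, \eqref{harmonic} gives
$$\frac1{r_*^2}\int\limits_{Q(r_*)}|q_2|^{\frac32}dxdt\le cr_*\mathcal E\le c\mu_J\le cM_J .$$
These three estimates imply \eqref{conclusion}.
\end{proof}

The two theorems correspond to two choices of the numbers $M_j$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<\eta\le1$ so small that the right hand side of \eqref{conclusion} is at most $\varepsilon_*$ whenever $M_J\le\eta$. Let $\nu=\kappa\eta/2$. Put $M_0=2\mu_0$ and, as long as $M_j>\eta$,
$$M_{j+1}=M_j+\mu_j+\mu_{j+1}-\nu .$$
These numbers are positive. They satisfy \eqref{recursion}, because $\kappa M_j/(1+M_j)\ge\nu$ when $M_j>\eta$. By \eqref{summu},
$$0<M_j\le c\,\big(I(r)+\mathcal E\big)-j\nu .$$
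So there is a first index $J$ with $M_J\le\eta$, and
$$J\ln2\le\frac{I(r)+\mathcal E}\varepsilon$$
for an absolute constant $\varepsilon>0$. This is our choice of $\varepsilon$.

Take $c_0=\max\{1,c_*,\varepsilon\ln(2N)\}$. Then \eqref{assumption} gives $J\ln2\le\ln(1/r)-\ln(2N)$, and hence
$$r_*\ge\frac{2^{-J}}{2N}\ge r .$$
By Proposition \ref{iteration} and Lemma \ref{ckn}, $|v|\le c_*/r_*\le c_0/r$ a.e.\ in $Q(r_*/2)\supset Q(r/2)$. If $z_0$ is singular, then \eqref{assumption} fails for every $r$, and \eqref{test} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $M=1+3\sum_{j\ge0}\mu_j$. By \eqref{summu}, $M\le c(1+\mathcal E+I(r))$. If $rN(1+M)>1$, then $G(0,r)\le r^{-2}\mathcal E\le cM^3$. Otherwise, choose $J\ge0$ such that
$$r\le\frac{\rho_J}{N(1+M)}<2r,$$
and put $M_j=M-\sum_{j\le i<J}(\mu_i+\mu_{i+1})$. These numbers satisfy \eqref{recursion} and \eqref{rstar}, and $M_J=M$. Proposition \ref{iteration} gives $G(0,r)\le4G(0,r_*)\le cM^3$.
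\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Decreasing $\delta$ and rescaling, we may assume that $z_0=0$ and $\delta=R=1$. Here $q$ is the pressure of the corollary, so $[q]_B$ need not vanish. Let $F$ be a bounded integrable radial function and $V=x|x|^{-3}\int_0^{|x|}F(\xi)\xi^2d\xi$. Then $R_iR_jF=-\partial_iV_j$ and $|\nabla V|\le c\|F\|_{L_\infty}$, whence
\begin{equation}\label{global}
\bigg|\int\limits_{\mathbb R^3}qF\,dx\bigg|\le c\|F\|_{L_\infty}\|v\|_{L_2(\mathbb R^3)}^2 .
\end{equation}
Let $0<s\le1$ and $g=\exp\{-|x|^2/4s^2\}$. Both $[g]_B1_B$ and $g1_{\mathbb R^3\setminus B}$ are bounded by $cs^3$. So \eqref{global} shows that, uniformly in $t$,
$$\Pi(s,t)=\frac1s\int\limits_Bqg\,dx+O(s^2)=(4\pi)^{\frac32}s^2\big(S(s^2)q\big)(0)+O(s^2).$$
In case (a), this gives $\Pi\ge-c\varepsilon_1-O(s^2)$. In case (b), the same bound follows from
$$\int\limits_Bqg\,dx=g(1)\int\limits_Bq\,dx-\int\limits_0^1g'(\xi)\int\limits_{B(\xi)}q\,dx\,d\xi\ge-\frac{4\pi}3\varepsilon_1\int\limits_0^1g\,d\xi\ge-c\varepsilon_1s .$$
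In both cases, $\limsup_{s\to0}P(s)\le c\varepsilon_1$. This is incompatible with \eqref{test} if $c\varepsilon_1<\varepsilon$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{solenoidal}}

The first inequality is a local relative of the classical identity $\int|u|^2dx=2\int u\cdot(x\times\operatorname{curl}u)\,dx$ for decaying solenoidal fields. By dilation and mollification, we may assume that $u$ is smooth in $\overline{B(r)}$. Let
$$H=x\cdot u,\qquad u_{\rm rad}=\frac H{|x|},\qquad u^\perp=u-u_{\rm rad}\frac x{|x|},$$
so that $|x||u^\perp|=|x\times u|$. Write $S_s=\partial B(s)$ for $0<s\le r$. Since $\dv u=0$,
$$s\int\limits_{S_s}u_{\rm rad}^2dS=\int\limits_{B(s)}\dv(Hu)\,dx=\int\limits_{B(s)}\big(u^\perp\cdot\nabla H+u_{\rm rad}\,\partial_{|x|}H\big)dx .$$
Integration by parts along the rays gives
$$\int\limits_{B(s)}u_{\rm rad}\,\partial_{|x|}H\,dx=\frac s2\int\limits_{S_s}u_{\rm rad}^2dS-\frac12\int\limits_{B(s)}u_{\rm rad}^2dx .$$
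Therefore
$$s\int\limits_{S_s}u_{\rm rad}^2dS+\int\limits_{B(s)}u_{\rm rad}^2dx=2\int\limits_{B(s)}u^\perp\cdot\nabla H\,dx\le2\int\limits_{B(r)}\big(|u^\perp|^2+|x\times u||\nabla u|\big)dx .$$
By Hardy's inequality, $\||x|^{-1}u\|\le cn$, and hence $\|u^\perp\|^2\le m\,\||x|^{-1}u\|\le cmn$. We conclude that
\begin{equation}\label{spheres}
\|u\|^2+\sup_{0<s\le r}s\int\limits_{S_s}u_{\rm rad}^2dS\le c\,mn .
\end{equation}
This contains the first inequality in \eqref{sol}.

For the second one, we use $|u|^3\le(|u^\perp|+|u_{\rm rad}|)|u|^2$. The three dimensional Ladyzhenskaya inequality and the bound $m\le r\|u\|$ give
$$\int\limits_{B(r)}|x||u^\perp||u|^2dx\le m\|u\|^2_{L_4(B(r))}\le c\,m\|u\|^{\frac12}n^{\frac32}\le c\,r^{\frac12}m^{\frac12}\|u\|\,n^{\frac32}.$$
For the radial part, we apply the two dimensional Ladyzhenskaya inequality on each sphere:
$$\|u\|^2_{L_4(S_s)}\le c\|u\|_{L_2(S_s)}\big(\|\nabla u\|_{L_2(S_s)}+s^{-1}\|u\|_{L_2(S_s)}\big).$$
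By the Cauchy--Schwarz and Hardy inequalities, $\int_0^r\|u\|^2_{L_4(S_s)}ds\le c\|u\|\,n$. Together with \eqref{spheres}, this yields
$$\int\limits_{B(r)}|x||u_{\rm rad}||u|^2dx\le\int\limits_0^rs\|u_{\rm rad}\|_{L_2(S_s)}\|u\|^2_{L_4(S_s)}ds\le c\,(rmn)^{\frac12}\|u\|\,n .$$
The sum of the two estimates is the second inequality in \eqref{sol}. \qed

\end{document}
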